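\documentclass[prd,aps,amsmath,amssymb,onecolumn,10pt]{revtex4-2}
\usepackage{times}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\G}{\mathcal{G}}
\begin{document}

\title{Gravitational Stability of Quantum Oppenheimer-Snyder Black Holes with Quintessence and a Cloud of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coupled metric and matter perturbations of the quantum Oppenheimer-Snyder (QOS) black hole (BH) surrounded by a quintessence field (QF) and a cloud of strings (CS), a spacetime known to be mode stable against test fields. The sources, including the effective source of the quantum term, are described by sphere-valued fields with general $O(3)$-invariant first-derivative Lagrangians. Both parities and all multipoles are treated analytically. The axial sector is stable whenever the shear moduli are non-negative. The polar sector reduces to a symmetric master system whose dipole part does not depend on those moduli. If the sources interact only through gravity, every nondegenerate BH carrying both a QF and a CS has an exponentially growing dipole mode. This holds for every state parameter $-1<w<-1/3$ and every value of the quantum deformation, including zero. At $w=-2/3$ the growth rate stays bounded away from zero as the QF normalization tends to zero. The pure Kiselev BH has a growing dipole mode if and only if $w<-2/3$. If instead the sources move together as one medium, $w\ge-2/3$, and the shear modulus obeys an explicit lower bound, then there is no growing mode of any parity or multipole. We give a Lagrangian that satisfies this bound for all values of the remaining parameters.
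\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gravitational-wave detections and horizon-scale images have made the surroundings of BHs a subject of measurement, and many exact metrics are now used to model them. Such a metric can describe a long-lived object only if its small perturbations remain small. When matter supports the geometry, the matter has to be perturbed together with the metric.

Three ingredients recur in these models. Letelier's CS \cite{Letelier} consists of radial strings and produces a solid-angle deficit. Kiselev's QF \cite{Kiselev} is an anisotropic source with negative pressures \cite{Visser} and produces an outer horizon. The QOS model \cite{QOS} adds an $r^{-4}$ correction obtained from loop quantum gravity (LQG). Ahmed, Al-Badawi, and Sakall{\i} \cite{AAS} combined the three and proved that scalar, electromagnetic, and Dirac test fields have no growing modes on the resulting background. They left the spin-2 problem open. Test-field spectra of this spacetime were studied further in Ref.~\cite{Sajjad}.

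Partial results on coupled perturbations exist for related backgrounds. Moreno and Sarbach \cite{MS} treated both parities in nonlinear electrodynamics. They obtained sufficient conditions for stability and showed that a negative squared angular speed destabilizes high multipoles; see also Ref.~\cite{DFT}. The Kiselev metric has a realization of that type \cite{Dariescu}, but for a QF the squared angular speed is negative, so their stability conditions fail. Wang, Gu, and Guo \cite{WGG} proved axial mode stability of charged, dust-like Kiselev BHs in Rastall gravity under a prescribed matter response. Scalar triplets in the hedgehog configuration \cite{BV} give another realization of metrics with $g_{tt}g_{rr}=-1$, including power-law profiles and regular BHs \cite{Bahamonde}. For such a triplet, Nashed \cite{Nashed} derived the $\ell\ge2$ component equations in both parities and reduced the axial ones, without proving mode stability. We know of no earlier determination of polar stability for a BH with both a QF and a CS.

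This work has three objectives. First, we extend the reduction of Ref.~\cite{MS} to several media with shear rigidity. Second, we show that the BH of Ref.~\cite{AAS} is unstable when its sources move independently, and we locate the exact dipole threshold of the Kiselev BH. Third, we prove full mode stability when the sources form one sufficiently rigid medium. The precise statements are given in Sec.~\ref{sec:results}.

A background stress tensor does not fix its own perturbations, so these statements refer to a class of matter models, defined in Sec.~\ref{sec:action}. When the quantum deformation $\lambda$ vanishes, they are statements in classical general relativity. For $\lambda>0$ we let the effective source of the quantum term respond as one more medium. This is an assumption, and it is not derived from LQG.

Section~\ref{sec02} introduces the background and the action. The perturbation equations are reduced in Sec.~\ref{sec03}. Section~\ref{sec04} proves the dipole instabilities, Sec.~\ref{sec05} proves stability for a single medium, and Sec.~\ref{sec06} collects the conclusions and the cases left open.

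\section{QOS BH spacetime with QF and CS}\label{sec02}

In units with $8\pi G=c=1$, the line element of Ref.~\cite{AAS} is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\,\hat g_{AB}\,dx^Adx^B,\qquad
f=1-\alpha-\frac{2M}{r}+\frac{\lambda M^2}{r^4}-\frac{N}{r^{3w+1}},\label{metric}
\end{equation}
where $\hat g$ is the metric of the unit sphere. We take $M>0$, $N>0$, $0\le\alpha<1$, $\lambda\ge0$, and $-1<w<-1/3$. The BH is assumed nondegenerate: the BH horizon $r_+$ and the quintessence horizon $r_q>r_+$ are simple zeros of $f$, and $f>0$ between them. All radial integrals run over this static region. A prime denotes $\partial_r$, and $dr_*=dr/f$.

Each source has $p_r=-\rho$ and $p_t=\gamma\rho$. In terms of $E=r^2\rho$, the CS, quantum, and QF contributions are
\begin{equation}
E_c=\alpha,\quad\gamma_c=0;\qquad
E_\lambda=\frac{3\lambda M^2}{r^4},\quad\gamma_\lambda=2;\qquad
E_q=-\frac{3wN}{r^{3w+1}},\quad\gamma_q=\frac{3w+1}{2}\in(-1,0).\label{sources}
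\end{equation}

\subsection{Covariant action for the sources}\label{sec:action}

A bundle of strings can be described by a map $\phi$ from spacetime to the unit sphere, whose level sets are the world sheets. The pullback $q_{\mu\nu}$ of $\hat g$ has two nonzero eigenvalues $e_1^2$ and $e_2^2$. A covariant, $O(3)$-invariant Lagrangian built from first derivatives of $\phi$ is therefore a function of
\begin{equation}
X=\tfrac12\,(e_1^2+e_2^2),\qquad n=e_1e_2 .
\end{equation}
Here $n$ is the density of strings per unit area, and $X-n=\frac12(e_1-e_2)^2$ measures shear. The same two invariants describe planar solids and fluids in holography \cite{Alberte}. We allow several such fields,
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12\mathcal R-\sum_i\varepsilon_i(X_i,n_i)\Big],\label{action}
\end{equation}
with real-analytic $\varepsilon_i$. Each field has the stress tensor
\begin{equation}
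T_{\mu\nu}=\varepsilon_{X}\,q_{\mu\nu}+n\,\varepsilon_{n}\,\Pi_{\mu\nu}-\varepsilon\,g_{\mu\nu},\label{stress}
\end{equation}
where $\Pi$ projects orthogonally to the world sheets. Since $d\phi$ has rank two, conservation of this tensor is equivalent to the field equation of $\phi$. The choice $\varepsilon=\alpha n$ is Letelier's cloud, and $\varepsilon=\varepsilon(X)$ is the triplet model of Refs.~\cite{Bahamonde,Nashed}.

On the background $\phi_i^A=x^A$ and $X_i=n_i=r^{-2}$. Equation~(\ref{stress}) then gives $\rho_i=-p_{r,i}=\varepsilon_i(n,n)$ and $\rho_i+p_{t,i}=n\,d\rho_i/dn$, and each stress tensor is conserved. The metric (\ref{metric}) is an exact solution when
\begin{equation}
\sum_i\varepsilon_i(n,n)=\alpha\,n+3\lambda M^2\,n^3-3wN\,n^{3(1+w)/2},\label{match}
\end{equation}
with $\lambda M^2$ regarded as a coupling constant. We consider two arrangements. For \emph{independent sources}, each nonzero term of Eq.~(\ref{match}) has its own field, so the sources interact only through gravity. For a \emph{single medium}, one field carries the whole sum. The two coincide for the Kiselev BH, $\alpha=\lambda=0$.

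Three functions of $r$ characterize each field at linear order:
\begin{equation}
\sigma_i=\frac{d\rho_i}{dn}=r^2(\rho_i+p_{t,i}),\qquad
B_i=-\frac{r\sigma_i'}{2},\qquad
\mu_i=\frac{\partial\varepsilon_i}{\partial X}\Big|_{X=n}.\label{moduli}
\end{equation}
Up to a factor $r^2$, they are the inertia, the bulk modulus, and the shear modulus. A source $j$ in Eq.~(\ref{sources}) contributes $\sigma_j=(1+\gamma_j)E_j>0$ and $B_j=\gamma_j\sigma_j$, so the QF has a negative bulk modulus. Only the $\mu_i$ are left undetermined by the background.

From now on $E$, $\sigma$, and $B$ without an index denote totals. The background equations are
\begin{equation}
(rf)'=1-E,\qquad rE'=2(E-\sigma).\label{bg}
\end{equation}
They imply
\begin{equation}
a\equiv2+rf'-2f=3(1-f)-E,\qquad (ra)'=2\sigma .\label{adef}
\end{equation}
Because $a(r_+)>2$ and $\sigma>0$, we have $a>0$ on $[r_+,r_q]$. Since $E>0$, it follows that $0\le f<1$ there.

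\subsection{Growing modes and statement of the results}\label{sec:results}

A \emph{growing mode} is a solution of the linearized Einstein and matter equations that is proportional to $e^{\Omega t}$ with ${\rm Re}\,\Omega>0$, extends smoothly across both future horizons, and is not pure gauge. Smoothness is the usual condition that the wave be ingoing at $r_+$ and outgoing at $r_q$. It forces scalar amplitudes and the $(t,r_*)$ components of one-forms to decay like $e^{-{\rm Re}\,\Omega\,|r_*|}$ at fixed $t$. We prove the following statements for every nondegenerate BH (\ref{metric}).

\begin{enumerate}
\item[(I)] There is no growing monopole mode. If all $\mu_i\ge0$, there is no growing axial mode.
\item[(II)] For independent sources with arbitrary $\mu_i$, a growing polar $\ell=1$ mode exists whenever $\alpha>0$. It also exists when $\alpha=0$, $\lambda>0$, and $w\le-2/3$.
\item[(III)] For arbitrary $\mu$, the Kiselev BH has a growing polar $\ell=1$ mode if and only if $w<-2/3$.
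\item[(IV)] A single medium with $w\ge-2/3$ has no growing mode of any parity or multipole, provided that
\begin{equation}
\mu\ge\max\Big(0,-\frac32B\Big)\qquad\text{on }[r_+,r_q].\label{rigid}
\end{equation}
If $\mu<-B$ somewhere in the static region, every sufficiently high multipole has a growing mode.
\end{enumerate}

\section{Gravitational Perturbations in QOS BH Spacetime}\label{sec03}

Indices $a,b$, the derivative $\nabla$, and $\Box=\nabla^a\nabla_a$ refer to the $(t,r)$ plane, while $D_A$ is the derivative on the unit sphere. For a spherical harmonic $Y$ of degree $\ell$ we set
\begin{equation}
L=\ell(\ell+1),\qquad \nu=L-2 .
\end{equation}
We use the Regge-Wheeler gauge in its covariant form \cite{RW,GS}. The transformation to this gauge is local and preserves smoothness at the horizons. The linearized Einstein tensor is taken from Eqs.~(22) and (35)--(38) of Ref.~\cite{MS}. Since $X-n$ is of second order, the stress tensor (\ref{stress}) of one field is, to first order,
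\begin{equation}
T_{\mu\nu}=\sigma_i(n)\,q_{\mu\nu}-(\sigma_i-\mu_i)\,(q_{\mu\nu}-n\,\Pi_{\mu\nu})-\rho_i(n)\,g_{\mu\nu}.\label{stress1}
\end{equation}

The monopole is immediate. Spherical symmetry leaves the maps $\phi_i$ unchanged, so $T_{ab}=-\rho(r)g_{ab}$ with $r$ the areal radius. Birkhoff's argument then gives a static metric of the form (\ref{metric}), in which only the integration constant of $(rf)'=1-E$ can change.

\subsection{Axial Perturbations}\label{sec:axial}

Let $S_A$ be the axial vector harmonic, and write $\delta g_{aA}=r^2A_aS_A$ and $\delta\phi_i^A=\xi_iS^A$. Each field contributes $\delta T_{aA}=(\sigma_i\partial_a\xi_i-r^2\rho_iA_a)S_A$ and $\delta T_{AB}=2\mu_i\xi_iD_{(A}S_{B)}$. Define
\begin{equation}
F=\partial_tA_r-A_t',\qquad J_i=d\xi_i-A,\qquad W=\nu r^2A-2r^2\sum_i\sigma_iJ_i .
\end{equation}
The Einstein equations and the conservation laws become
\begin{equation}
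r^4\partial_tF=-fW_r,\quad f\,(r^4F)'=-W_t,\quad
\nabla\!\cdot\!(r^2A)=2\sum_i\mu_i\xi_i,\quad
\nabla\!\cdot\!(r^2\sigma_iJ_i)=\nu\mu_i\xi_i ,\label{axial}
\end{equation}
where the third equation is absent for $\ell=1$. Consider the density
\begin{equation}
\mathcal H=r^4|F|^2+\nu r^2\Big(\frac{|A_t|^2}{f}+f|A_r|^2\Big)
+2\sum_i\Big[r^2\sigma_i\Big(\frac{|J_{it}|^2}{f}+f|J_{ir}|^2\Big)+\nu\mu_i|\xi_i|^2\Big].
\end{equation}
Using Eq.~(\ref{axial}) together with $\partial_tA_r=A_t'+F$, $\partial_tJ_{ir}=J_{it}'-F$, and $\partial_t\xi_i=J_{it}+A_t$, we find for every $\ell\ge1$
\begin{equation}
\partial_t\mathcal H=2\,{\rm Re}\Big[\nu r^2f\bar A_tA_r+2r^2f\sum_i\sigma_i\bar J_{it}J_{ir}\Big]' .
\end{equation}
For a growing mode the flux vanishes at both horizons. The finite integral $\int\mathcal H\,dr$ is then conserved and also proportional to $e^{2t\,{\rm Re}\,\Omega}$, so it is zero. If all $\mu_i\ge0$, every term of $\mathcal H$ vanishes. For $\ell\ge2$ this gives $A=0$ and $\xi_i=0$. For $\ell=1$ it gives $A=d\xi_i$ for each $i$, so the $\xi_i$ are equal and the mode is the gauge transformation generated by $\xi_iS^A$. This proves (I).

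\subsection{Polar Perturbations}\label{sec:polar}

We write
\begin{equation}
\delta g_{ab}=(H_{ab}+h\,g_{ab})\,Y,\qquad \delta g_{AB}=r^2K\,\hat g_{AB}Y,\qquad \delta\phi_i^A=\xi_i\,D^AY,
\end{equation}
with $H_{ab}$ trace free, and define $C_a=H_{ab}\nabla^br$ and $u=\sum_i\sigma_i\xi_i$. The string density changes by $\delta n_i=-(K+L\xi_i)Y/r^2$. By Eq.~(\ref{stress1}), each field contributes
\begin{equation}
\delta T_{ab}=-\rho_i\,\delta g_{ab}-\sigma_i\,\delta n_i\,g_{ab},\quad
\delta T_{aA}=\sigma_i\,\partial_a\xi_i\,D_AY,\quad
\delta T_{AB}^{\rm TF}=2\mu_i\xi_i\,(D_AD_BY)^{\rm TF},\quad
\delta p_{t}=B_i\,\delta n_i ,
\end{equation}
where TF denotes the trace-free part. The $aA$ Einstein equation, the trace of the $ab$ equation, its trace-free part contracted with $\nabla^ar$, and the trace-free $AB$ equation are, in that order,
\begin{gather}
\nabla^bH_{ab}-\nabla_a(K+h)+\frac{2h}{r}\nabla_ar-2\sum_i\sigma_i\nabla_a\xi_i=0,\label{E1}\\
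\Box K+\frac{4f}{r}K'-\frac2r\nabla\!\cdot\!C-\frac{2f}{r^2}C_r-\frac{(\nu+2\sigma)K+(L+2-2E)h+2Lu}{r^2}=0,\label{E2}\\
\frac{d(fC_r)}{r}-d(fK')+\Big(\frac{\Box K}{2}-\frac{\nabla\!\cdot\!C}{r}\Big)dr+\frac{L}{2r^2}C+\frac{rf'-2f}{2r}dK+\frac fr\,dh=0,\label{E3}\\
h=-2\sum_i\mu_i\xi_i\qquad(\ell\ge2\text{ only}).\label{E4}
\end{gather}
The angular conservation law, with $D^B(D_AD_BY)^{\rm TF}=-\frac\nu2D_AY$, gives the matter equations
\begin{equation}
\nabla\!\cdot\!(r^2\sigma_i\nabla\xi_i)=B_i(K+L\xi_i)+\nu\mu_i\xi_i-\sigma_ih .\label{matter}
\end{equation}

The reduction follows the steps of Ref.~\cite{MS}, which builds on Moncrief's work \cite{Moncrief}. The new elements are the sum over fields and the trace $h$, which shear makes nonzero. We abbreviate
\begin{equation}
\Delta=\nu+a,\qquad R=r\Delta,\qquad b=R'=\nu+2\sigma,\qquad
\Gamma=L-2f-rf'=\nu+1-f+E,\qquad \G=\frac{\Gamma}{\Delta}+\frac{2fb}{\Delta^2}.\label{abbr}
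\end{equation}
All five functions are positive on $[r_+,r_q]$ for $\ell\ge1$.

The $t$ component of Eq.~(\ref{E1}) reads $C_t'-\partial_tC_r=\partial_t(K+h+2u)$. With $\zeta=C_t/\Omega-rK$, it is equivalent to
\begin{equation}
C=d\zeta+r\,dK-(h+2u)\,dr .\label{Cdef}
\end{equation}
Next take $2r^2$ times Eq.~(\ref{E3}) and subtract $r^2dr$ times Eq.~(\ref{E2}). Using Eqs.~(\ref{bg}) and (\ref{Cdef}), the result is
\begin{equation}
d\big[2rf(C_r-rK')+L\zeta+RK+2rfh\big]=d\big[2rf\zeta'+L\zeta+RK-4rfu\big]=0 .
\end{equation}
The bracket is proportional to $e^{\Omega t}$, so it vanishes. In terms of
\begin{equation}
z=\frac{\zeta}{R},\qquad \chi_i=\xi_i-z,\qquad y=bz-2u=\nu z-2\sum_i\sigma_i\chi_i,
\end{equation}
this gives
\begin{equation}
K=-2rfz'-Lz-\frac{2f}{\Delta}\,y .\label{Kdef}
\end{equation}
Finally, add $r^2$ times Eq.~(\ref{E2}) to $rf$ times the $r$ component of Eq.~(\ref{E1}). Since $f\nabla^bH_{rb}=\nabla\!\cdot\!C=\Box\zeta+r\Box K+fK'-[f(h+2u)]'$, all derivatives of $K$, $h$, and $\xi_i$ cancel, and
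\begin{equation}
r\Box\zeta+2f\zeta'+bK+\Delta h+2\Gamma u+4f\sum_iB_i\xi_i=0 .\label{zeta}
\end{equation}
For $\zeta=Rz$ one has $r\Box\zeta+2f\zeta'=\Delta\nabla\!\cdot\!(r^2\nabla z)+2rfb\,z'+[(rf'+2f)b-4fB]z$. Inserting this and Eq.~(\ref{Kdef}) into Eq.~(\ref{zeta}) yields the first master equation,
\begin{equation}
\nabla\!\cdot\!(r^2\nabla z)=\G y-\frac{4f}{\Delta}\sum_jB_j\chi_j-h .\label{masterz}
\end{equation}
Subtracting $\nabla\!\cdot\!(r^2\sigma_i\nabla z)=\sigma_i\nabla\!\cdot\!(r^2\nabla z)-2rfB_iz'$ from Eq.~(\ref{matter}) yields the others,
\begin{equation}
\nabla\!\cdot\!(r^2\sigma_i\nabla\chi_i)=-\sigma_i\Big(\G y-\frac{4f}{\Delta}\sum_jB_j\chi_j\Big)+B_i\Big(L\chi_i-\frac{2f}{\Delta}y\Big)+\nu\mu_i(\chi_i+z).\label{masterchi}
\end{equation}

For $\ell\ge2$, Eq.~(\ref{E4}) closes the system, and $z=\chi_i=0$ implies that the whole perturbation vanishes.

For $\ell=1$ we have $\nu=0$, so Eq.~(\ref{masterchi}) contains none of $z$, $h$, and $\mu_i$. A gauge freedom remains, generated by $-r^2\nabla^a\eta\,Y\partial_a+\eta\,D^AY\partial_A$. It acts as
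\begin{equation}
\delta\xi_i=\eta,\qquad \delta K=-2rf\eta'-2\eta,\qquad \delta C_t=\partial_t\big[-2r^2f\eta'+(r^2f'-2rf)\eta\big],
\end{equation}
so that $\delta\zeta=R\eta$ and $\delta z=\eta$. The $\chi_i$ are therefore gauge invariant. We choose the gauge $z=0$, in which Eq.~(\ref{masterz}) determines $h$. A dipole mode is pure gauge exactly when all $\chi_i$ vanish.

\subsection{Energy functional and criterion for instability}\label{sec:energy}

Multiply Eq.~(\ref{masterz}) by $\nu$ and Eq.~(\ref{masterchi}) by $2$. The right-hand sides become $\partial U/\partial\bar z$ and $\partial U/\partial\bar\chi_i$, where
\begin{equation}
U=\G|y|^2-\frac{8f}{\Delta}\,{\rm Re}\Big(\bar y\sum_iB_i\chi_i\Big)+2L\sum_iB_i|\chi_i|^2+2\nu\sum_i\mu_i|\chi_i+z|^2 .\label{U}
\end{equation}
The system is thus symmetric. For one field with $\mu=0$, it reduces to Eq.~(47) of Ref.~\cite{MS}, whose function $\kappa$ is our $B/\sigma$. Integration by parts shows that a growing mode satisfies $\Omega^2\mathcal N+Q=0$, with
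\begin{equation}
Q=\int\Big[r^2f\Big(\nu|z'|^2+2\sum_i\sigma_i|\chi_i'|^2\Big)+U\Big]dr,\qquad
\mathcal N=\int\frac{r^2}{f}\Big(\nu|z|^2+2\sum_i\sigma_i|\chi_i|^2\Big)dr>0 .\label{Q}
\end{equation}
If $Q\ge0$, then $\Omega^2$ is real and non-positive, which contradicts ${\rm Re}\,\Omega>0$. Hence \emph{a non-negative $Q$ excludes growing modes}.

Conversely, \emph{if $Q<0$ for some functions that are Lipschitz on $[r_+,r_q]$, then a growing mode exists}. The proof has three steps.

First we solve the master system. Multiply the trial functions by a cutoff $\vartheta(r_*/k)$, where $\vartheta$ is smooth, compactly supported, and equal to one near the origin. The terms containing the derivative of the cutoff are $O(1/k)$, so $Q$ stays negative for large $k$. In the variables $\sqrt\nu\,rz$ and $\sqrt{2\sigma_i}\,r\chi_i$, with the first omitted for $\ell=1$, $\mathcal N$ is the squared $L^2(dr_*)$ norm and $Q$ is the form of $-\partial_{r_*}^2+V$. The matrix $V$ is symmetric and $O(f)$, so the essential spectrum is $[0,\infty)$. By the variational principle there is an eigenvalue $-\Omega^2<0$, and $\Omega^2\ge-Q/\mathcal N$ for every compactly supported trial function. We take $\Omega>0$.

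Second we recover all the field equations. Define $h$, $K$, and $C$ by Eqs.~(\ref{E4}), (\ref{Kdef}), and (\ref{Cdef}), using Eq.~(\ref{masterz}) for $h$ when $\ell=1$. The matter equations hold, so the residual $\mathcal E_{\mu\nu}=\delta G_{\mu\nu}-\delta T_{\mu\nu}$ is divergence free. Let $\mathcal T$ be the left-hand side of Eq.~(\ref{E2}). The combinations already solved leave only
\begin{equation}
\mathcal E^r{}_r=\mathcal T\,Y,\qquad \mathcal E_{rA}=-\frac{r\mathcal T}{2f}D_AY,\qquad \mathcal E_{AB}=r^2\tau\,\hat g_{AB}Y
\end{equation}
for some function $\tau$. The angular divergence gives $\tau=(r^3\mathcal T)'/(2r^2)$. The radial divergence is then
\begin{equation}
\mathcal T'+\Big(\frac2r+\frac{f'}{2f}+\frac{L}{2rf}\Big)\mathcal T-\frac{2\tau}{r}=\frac{\Delta}{2rf}\,\mathcal T=0 ,
\end{equation}
so the residual vanishes.

Third we check regularity. The master system has a regular singular point at $r_+$ with exponents $\pm\Omega/f'(r_+)$, and the eigenfunction belongs to the larger one. With $v=t+r_*$, each master variable is therefore $e^{\Omega v}$ times an analytic function of $r$, and $h$, $K$, $\xi_i$, and $C$ are smooth. In the coordinates $(v,r)$ we have $H_{vv}=C_v+fC_r$, $H_{vr}=-C_r$, and $H_{rr}=2C_r/f$. The only possible singularity is a pole $p\,e^{\Omega v}/f$ in $H_{rr}$. By Eq.~(\ref{E1}), $\nabla^bH_{rb}=(\partial_v+\frac12f\partial_r+f')H_{rr}$ is smooth. This requires $[\Omega+f'(r_+)/2]\,p=0$, so $p=0$. The same argument with $t-r_*$ applies at $r_q$, where the factor is $\Omega+|f'(r_q)|/2$.

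\section{Dipole Instability}\label{sec04}

For $\ell=1$ and real amplitudes, put $s=\sum_i\sigma_i\chi_i$. Then $y=-2s$ and $\Delta=a$, and
\begin{equation}
\frac Q2=\int\Big[\sum_i\big(\sigma_ir^2f\chi_i'^2+2B_i\chi_i^2\big)+2\G s^2+\frac{8f}{a}\,s\sum_iB_i\chi_i\Big]dr .\label{Q1}
\end{equation}
No shear modulus appears, because a dipole displacement is a conformal motion of the sphere. Throughout this section the sources are independent. We use the following identity, valid for any function $g(r)$, which follows from $r\sigma_q'=-2\gamma_q\sigma_q$ and $(rf)'=1-E$:
\begin{equation}
\sigma_qr^2f\Big[\Big(\frac{g}{\sigma_q}\Big)'\Big]^2+2B_q\Big(\frac{g}{\sigma_q}\Big)^2
=\frac{r^2fg'^2+2\gamma_qE\,g^2}{\sigma_q}+\Big(\frac{2\gamma_q\,rf\,g^2}{\sigma_q}\Big)' .\label{hardy}
\end{equation}
The last term integrates to zero, since $f$ vanishes at both ends.

\subsection{Relative motion of the QF and the CS}

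Let $\alpha>0$, and displace the two sources in opposite directions:
\begin{equation}
\chi_q=\frac{g}{\sigma_q},\qquad \chi_c=-\frac{g}{\alpha},\qquad \chi_\lambda=0 .
\end{equation}
Then $s=0$. Since $B_c=0$, Eqs.~(\ref{Q1}) and (\ref{hardy}) give
\begin{equation}
\frac Q2=\int\Big[\Big(\frac1\alpha+\frac1{\sigma_q}\Big)r^2fg'^2+(3w+1)\frac{E}{\sigma_q}\,g^2\Big]dr,\qquad
\frac{\mathcal N}{2}=\int\Big(\frac1\alpha+\frac1{\sigma_q}\Big)\frac{r^2g^2}{f}\,dr .\label{slip}
\end{equation}
For $g=1$ we obtain $Q<0$, because $3w+1<0$. This proves the first part of (II). Physically, the QF lowers its energy by gathering on one side of the BH. The strings, which have no bulk modulus, gather on the other side and cancel the gravitational cost.

The instability is not removed by making the QF dilute. Take $w=-2/3$, so that $\sigma_q=Nr$, and set
\begin{equation}
r_1=\frac{8M}{1-\alpha},\qquad r_2=r_1\,e^{2\pi/\sqrt\alpha},\qquad\text{assuming}\quad Nr_2\le\min\Big(\alpha,\frac{1-\alpha}{4}\Big).\label{smallN}
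\end{equation}
Then $f\ge(1-\alpha)/2$ on $[r_1,r_2]$. At $r_+$ the quantity $f-rf'=1-\alpha-4M/r+5\lambda M^2/r^4$ is negative, so $r_+<r_1$. By Descartes' rule $r^4f$ has at most three positive zeros, so $f$ is nowhere positive beyond $r_q$. Hence $[r_1,r_2]$ lies in the static region.

Choose $g=\sin[\frac12\sqrt\alpha\,\ln(r/r_1)]$ on this interval and $g=0$ elsewhere. With $I=\int g^2dr/r$ we have $\int rg'^2dr=\alpha I/4$. The bounds $f<1$, $E\ge\alpha$, and $Nr\le\alpha$ give $NQ/2\le-\alpha I/2$ and $N\mathcal N/2\le4r_2^2I/(1-\alpha)$. Therefore
\begin{equation}
\Omega^2\ge\frac{\alpha(1-\alpha)}{8\,r_2^2}=\frac{\alpha(1-\alpha)^3}{512\,M^2}\,e^{-4\pi/\sqrt\alpha}.\label{rate}
\end{equation}
This bound is crude, but it is independent of $\lambda$ and of $N$ in the range (\ref{smallN}).

\subsection{Absence of the CS and the Kiselev threshold}

For $\alpha=0$ a different trial function is needed. Let $\psi(r)$ and $\xi_i(r)$ be smooth functions with $\sum_i\sigma_i\xi_i=(rf\psi)'+\psi$, and put $z=2f\psi/a$ and $\chi_i=\xi_i-z$. We claim that
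\begin{equation}
\frac Q2=\int\Big[\sum_i\big(\sigma_ir^2f\xi_i'^2+2B_i\xi_i^2\big)+2\psi^2\Big]dr .\label{Qpsi}
\end{equation}
Differentiating $raz=2rf\psi$ gives $rz'=2(s-\psi)/a$, and hence $rfz'+z=2fs/a$. Also $\sum_i\sigma_i\chi_i'=s'+(2/r)\sum_iB_i\chi_i$. The integrand of Eq.~(\ref{Qpsi}) minus that of Eq.~(\ref{Q1}) is therefore
\begin{align}
&2r^2fz's'+\sigma r^2fz'^2+2Bz^2+2\psi^2-2\G s^2\nonumber\\
&\qquad=\Big[\frac{2rfs^2}{a}-2rzs-r\sigma z^2\Big]'+2\psi^2-4(1-f)\Big(\frac{\sigma f\psi^2}{a^2}+\frac{\psi s}{a}\Big)\nonumber\\
&\qquad=\Big[\frac{2rfs^2}{a}-2rzs-r\sigma z^2-\frac{2rf(1-f)\psi^2}{a}\Big]' .
\end{align}
In the first step the remaining $s^2$ terms cancel because $\Gamma=1-f+E$. The second step uses $(rf\psi)'=s+\sigma z-\psi$ and Eq.~(\ref{adef}). Every term in the last bracket contains a factor $f$, which proves the claim.

Now take $\psi=1$, $\xi_\lambda=0$, and $\xi_q=u/\sigma_q$, where $u=1+P'$ and $P=rf$. We have $u'=P''=-E'$ and $rE'=-2\gamma_qE_q-4E_\lambda$. Integration by parts gives $\int u^2dr=r_q-r_++\int rfE'\,dr$. Equations~(\ref{hardy}) and (\ref{Qpsi}) then yield
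\begin{align}
(1+\gamma_q)\frac Q2&=\int\Big[\frac{f\,(rE')^2+2\gamma_qE\,u^2}{E_q}+2(1+\gamma_q)\Big]dr\nonumber\\
&=2(3w+2)(r_q-r_+)+\int\frac{E_\lambda}{E_q}\Big[-4rfE'+(3w+1)u^2\Big]dr .\label{threshold}
\end{align}
For $\lambda=0$ the last integral is absent, so the Kiselev BH is unstable for every $w<-2/3$. This is one direction of (III).

For $\lambda>0$ and $w\le-2/3$, the last bracket is at most $-4rfE'-u^2$. It is negative near $r_+$, and it is non-positive wherever $E'\ge0$. Since $rE'$ is increasing, the set where $E'<0$ is either empty or an interval beginning at $r_+$. On that interval $P$ is convex and $P'>0$, so $f\le(1-x)P'$ with $x=r_+/r$. Moreover $E_\lambda<x^4$, because $E(r_+)=1-P'(r_+)<1$. Thus
\begin{equation}
-4rfE'\le16fE_\lambda\le16\,x^4(1-x)\,P'<4P'\le(1+P')^2=u^2 .
\end{equation}
It follows that $Q<0$, which completes the proof of (II).

\section{Mode Stability of a Single Medium}\label{sec05}

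When one field carries all the sources, the relative displacements used above are not available. We now show that $Q$ is then non-negative under the hypotheses of (IV).

\subsection{Dipole perturbations}

For one field, $Q/2$ is the quadratic form of
\begin{equation}
\mathcal D\chi=-(\sigma r^2f\chi')'+\Big(2\sigma^2\G+\frac{8f\sigma B}{a}+2B\Big)\chi .\label{Dop}
\end{equation}
We use the S-deformation method \cite{IK}. For any smooth $\chi_0>0$ on $[r_+,r_q]$, integration by parts gives
\begin{equation}
\frac Q2=\int\Big[\sigma r^2f\chi_0^2\,\Big|\Big(\frac{\chi}{\chi_0}\Big)'\Big|^2+\frac{\mathcal D\chi_0}{\chi_0}\,|\chi|^2\Big]dr ,
\end{equation}
so it suffices to find $\chi_0$ with $\mathcal D\chi_0\ge0$. With $R=ra$ and $R'=2\sigma$, direct substitution shows that for any function $\varphi$
\begin{equation}
R\,\mathcal D\Big(\frac\varphi R\Big)=-(\sigma r^2f\varphi')'+\frac{4\sigma^2}{a}\,(rf\varphi'+\varphi)+2B\varphi .\label{Dphi}
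\end{equation}
We choose
\begin{equation}
\chi_0=\frac{\varphi}{R},\qquad \varphi=\frac{3-E}{E}=\frac{a+3f}{E}>0 .
\end{equation}
Let $\gamma=\sigma/E-1$ be the ratio $p_t/\rho$ of the total source, and let $\kappa=B/\sigma$. The background equations give $r\varphi'=6\gamma/E$ and $r\gamma'=-2(1+\gamma)(\kappa-\gamma)$, so $\sigma r^2f\varphi'=6\gamma(1+\gamma)rf$. After division by $1+\gamma$, the three terms on the right of Eq.~(\ref{Dphi}) are
\begin{equation}
-6\gamma(1-E)+12f(1+2\gamma)(\kappa-\gamma),\qquad 4\sigma+\frac{12\sigma f}{a}(1+2\gamma),\qquad 2\kappa(3-E).
\end{equation}
Adding them, we obtain
\begin{equation}
R\,\mathcal D\chi_0=2(1+\gamma)\Big\{(\kappa-\gamma)\big[a+3f+6f(1+2\gamma)\big]+2(1+2\gamma)\Big(E+\frac{3\sigma f}{a}\Big)\Big\}.\label{super}
\end{equation}

To find the sign, let $\langle\,\cdot\,\rangle$ denote the average over the sources (\ref{sources}) with weights $E_j/E$. Then
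\begin{equation}
\gamma=\langle\gamma_j\rangle,\qquad (1+\gamma)(\kappa-\gamma)=\langle\gamma_j^2\rangle-\langle\gamma_j\rangle^2\ge0 .
\end{equation}
For $w\ge-2/3$ every $\gamma_j$ is at least $-1/2$, so $1+2\gamma\ge0$ as well. Hence $\mathcal D\chi_0\ge0$, and there is no growing polar dipole mode, whatever the shear modulus. Setting $\alpha=\lambda=0$ completes the proof of (III).

For the Kiselev BH, $\kappa=\gamma$ and Eq.~(\ref{super}) is proportional to $3w+2$, in agreement with the separate calculation (\ref{threshold}). At $w=-2/3$ the function
\begin{equation}
\chi_0\propto\frac{3-2Nr}{r\,(6M+Nr^2)}
\end{equation}
is an exact static solution of the dipole master equation, finite at both horizons. The value of $w$ adopted in Ref.~\cite{AAS} is therefore exactly marginal for the Kiselev BH.

\subsection{Higher multipoles}

Let $\ell\ge2$, so that $\nu\ge4$ and $\Delta\ge4$. For $w\ge-2/3$ the ratio $B/\sigma$ is a weighted average of the $\gamma_j$, and so $-\sigma/2\le B\le2\sigma$. Since $\nu(\chi+z)=y+b\chi$, Eq.~(\ref{U}) becomes
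\begin{equation}
U=\G|y|^2-\frac{8fB}{\Delta}\,{\rm Re}(\bar y\chi)+2LB|\chi|^2+\frac{2\mu}{\nu}\,|y+b\chi|^2 .\label{U1}
\end{equation}
We show that condition (\ref{rigid}) makes this form non-negative at each radius.

Where $B\ge0$, we drop the last term and argue as in Ref.~\cite{MS}. The remaining form is non-negative if $L\G\Delta^2\ge8f^2B$. This holds because $\G\Delta^2\ge2fb\ge4f\sigma$, $L\ge6$, $f<1$, and $B\le2\sigma$.

Where $B=-\beta<0$, the shear term is needed. Put $k=L/\nu$, so that $1<k\le3/2$ and $\mu\ge k\beta$. Since $U$ increases with $\mu$, it is enough to treat $\mu=k\beta$. The matrix of $U$ in the variables $(y,\chi)$ is then
\begin{equation}
\mathsf U=\begin{pmatrix}\G+2k\beta/\nu&\ 2k\beta b/\nu+4f\beta/\Delta\\[2pt] 2k\beta b/\nu+4f\beta/\Delta&\ 8k\beta\sigma(1+\sigma/\nu)\end{pmatrix}.
\end{equation}
Its diagonal entries are positive, and
\begin{equation}
\frac{\det\mathsf U}{2k\beta}=4\G\sigma\Big(1+\frac\sigma\nu\Big)-2\beta\Big[k+\frac{4f}{\Delta}\Big(1+\frac{2\sigma}{\nu}\Big)+\frac{4f^2}{k\Delta^2}\Big].
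\end{equation}
The square bracket is at most $\frac32+1+2\sigma/\nu+\frac14$, and $2\beta\le\sigma$. From Eqs.~(\ref{adef}) and (\ref{abbr}),
\begin{equation}
\G\ge\frac{\nu+(1-f)+E}{\nu+3(1-f)-E}\ge\frac{\nu+1}{\nu+3}\ge\frac57 .
\end{equation}
Therefore
\begin{equation}
\frac{\det\mathsf U}{2k\beta\sigma}\ge\frac{20}{7}\Big(1+\frac\sigma\nu\Big)-\frac{11}{4}-\frac{2\sigma}{\nu}=\frac{3}{28}+\frac{6\sigma}{7\nu}>0 .
\end{equation}
Thus $Q\ge0$ for every $\ell\ge2$. Together with the dipole result and (I), this proves the first part of (IV).

For the second part, take $z=0$ and a fixed real $\chi\neq0$ with compact support in the region where $\mu+B<0$. Then
\begin{equation}
U=\Big[2\nu(\mu+B)+4B+4\sigma^2\G+\frac{16f\sigma B}{\Delta}\Big]\chi^2 .
\end{equation}
As $\ell\to\infty$, all terms except the first stay bounded, and $\mathcal N$ is fixed. By Sec.~\ref{sec:energy}, every sufficiently high multipole has a growing mode, with a rate that increases at least linearly in $\ell$. For $\mu=0$ this is the instability found in Ref.~\cite{MS}.

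\subsection{Explicit models}

Consider the single-field Lagrangian
\begin{equation}
\varepsilon=\alpha\,n+3\lambda M^2\,n^3-3wN\,X^{3(1+w)/2}.\label{model}
\end{equation}
It has $\mu=\sigma_q$. For $w\ge-2/3$ we have $-\frac32B\le-\frac32B_q\le\frac34\sigma_q$, so condition (\ref{rigid}) holds. With this source, every nondegenerate BH (\ref{metric}) with $w\ge-2/3$ is mode stable. For $\alpha=\lambda=0$, combining this with (III) shows that the Kiselev BH of the model (\ref{model}) is mode stable if and only if $w\ge-2/3$.

For a single medium without shear at $w=-2/3$, we have $\mu=0$ and $B=18\lambda M^2/r^4-Nr/2$. The two parts of (IV) are then complementary, and the BH is mode stable if and only if $Nr_q^5\le36\lambda M^2$.

The stability proof also applies to the asymptotically flat regular BH of Ref.~\cite{Bahamonde} with $\rho=\rho_0(1+r^2/r_0^2)^{-3}$, whose mode stability was left open in Ref.~\cite{Nashed}. There $E>0$, $\mu=\sigma>0$, and $B/\sigma=2(r^2-r_0^2)/(r^2+r_0^2)$. The outer horizon lies at $r_+>1.18\,r_0$ \cite{Bahamonde}, so $0<B<2\sigma$ in the exterior. The density $\mathcal H$, the potential in Eq.~(\ref{Dop}), and the form (\ref{U1}) are then all non-negative. The nonextremal members of that family therefore have no growing mode of either parity, with exponential decay at infinity replacing regularity at $r_q$.

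\section{Summary and Conclusions}\label{sec06}

We have extended the stability analysis of the QOS BH with QF and CS from test fields to the coupled Einstein-matter system (\ref{action}). The axial sector has a conserved energy that is positive for non-negative shear moduli. The polar sector is governed by the functional (\ref{Q}), whose sign decides whether growing modes exist. Table~\ref{tab:summary} lists the outcome.

\begin{table}[ht!]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Matter} & \textbf{Parameters} & \textbf{Result}\\
\hline
Independent sources, any $\mu_i$ & $\alpha>0$, $\lambda\ge0$, $-1<w<-1/3$ & growing dipole mode\\
Independent sources, any $\mu_i$ & $\alpha=0$, $\lambda>0$, $w\le-2/3$ & growing dipole mode\\
Kiselev source, any $\mu$ & $\alpha=\lambda=0$ & growing polar dipole mode iff $w<-2/3$\\
Single medium obeying (\ref{rigid}) & $\alpha\ge0$, $\lambda\ge0$, $w\ge-2/3$ & no growing mode\\
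Single medium, $\mu<-B$ somewhere & all & growing modes at large $\ell$\\
\hline
\end{tabular}
\caption{Mode stability of the nondegenerate BH (\ref{metric}) with $M>0$ and $N>0$.}
\label{tab:summary}
\end{table}

At the value $w=-2/3$ used in Ref.~\cite{AAS}, independent sources make the BH unstable whenever $(\alpha,\lambda)\neq(0,0)$, while the single medium (\ref{model}) makes the same metric mode stable. The test-field results of that work remain valid, but they depend only on the metric and cannot distinguish the two cases. The first row of the table includes $\lambda=0$, so the instability of the classical BH with a QF and a CS does not rely on our treatment of the quantum term.

The results concern linear modes in the static region. They do not address nonlinear evolution, the inner horizon, or matter with degrees of freedom beyond those of Eq.~(\ref{action}). Within that action, and for non-negative shear moduli, three cases are not fully classified:
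\begin{enumerate}
\item a single medium that obeys $\mu\ge-B$ but violates Eq.~(\ref{rigid});
\item a single medium with $w<-2/3$ and $(\alpha,\lambda)\neq(0,0)$;
\item independent sources with $\alpha=0$, $\lambda>0$, and $w>-2/3$.
\end{enumerate}
Equations~(\ref{masterz}) and (\ref{masterchi}) are a starting point for these cases, and also for computing the actual growth rates and the gravitational quasinormal frequencies. Replacing the effective medium for $\lambda$ by perturbation equations derived from LQG remains a separate problem.

\section*{Data Availability Statement}

All results are analytic, and no data or numerical computations were used.

\begin{thebibliography}{99}
\bibitem{Letelier} P.~S. Letelier, Phys. Rev. D \textbf{20}, 1294 (1979).
\bibitem{Kiselev} V.~V. Kiselev, Class. Quantum Grav. \textbf{20}, 1187 (2003).
\bibitem{Visser} M. Visser, Class. Quantum Grav. \textbf{37}, 045001 (2020).
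\bibitem{QOS} J. Lewandowski, Y. Ma, J. Yang, and C. Zhang, Phys. Rev. Lett. \textbf{130}, 101501 (2023).
\bibitem{AAS} F. Ahmed, A. Al-Badawi, and \.{I}. Sakall{\i}, \emph{Modified Black Hole Physics in Quantum Gravity with Quintessence and Topological Defects}, arXiv:2508.03202.
\bibitem{Sajjad} W. Sajjad, A. Zahid, M.~A. Muawia, and M. Azam, arXiv:2604.24813.
\bibitem{MS} C. Moreno and O. Sarbach, Phys. Rev. D \textbf{67}, 024028 (2003), arXiv:gr-qc/0208090. Equation numbers refer to the arXiv version.
\bibitem{DFT} A. De Felice and S. Tsujikawa, Phys. Rev. Lett. \textbf{134}, 081401 (2025).
\bibitem{Dariescu} M.-A. Dariescu, C. Dariescu, V. Lungu, and C. Stelea, \emph{The Kiselev solution in power-Maxwell electrodynamics}, arXiv:2206.12876.
\bibitem{WGG} Y. Wang, Y.-t. Gu, and W.-D. Guo, \emph{Axial Mode Stability and Quasinormal Modes of Charged Kiselev Black Holes in Rastall Gravity}, arXiv:2609.25565.
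\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. \textbf{63}, 341 (1989).
\bibitem{Bahamonde} S. Bahamonde, \emph{Geometrically Regular Black Holes with Hedgehog Scalar Hair}, arXiv:2604.15758.
\bibitem{Nashed} G.~G.~L. Nashed, \emph{Odd-Parity Perturbations of Geometrically Regular Black Holes with Hedgehog Scalar Hair}, arXiv:2609.00016.
\bibitem{Alberte} L. Alberte, M. Baggioli, A. Khmelnitsky, and O. Pujol\`as, JHEP \textbf{02} (2016) 114.
\bibitem{RW} T. Regge and J.~A. Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).
\bibitem{GS} U.~H. Gerlach and U.~K. Sengupta, Phys. Rev. D \textbf{19}, 2268 (1979).
\bibitem{Moncrief} V. Moncrief, Phys. Rev. D \textbf{10}, 1057 (1974).
\bibitem{IK} A. Ishibashi and H. Kodama, Prog. Theor. Phys. \textbf{110}, 901 (2003).
\end{thebibliography}

\end{document}
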